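\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\acl{\operatorname{acl}}
\def\Tr{\operatorname{Tr}}
\def\M{\mathbb M}
\newcommand{\seq}{\subseteq}

\title{Finite completions and prime models of\\ generic incidence structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite partial plane embeds in a finite semifield plane of any prescribed characteristic. This was previously known in characteristic $2$, and in that case we improve the bound on the order. We then consider the theory $T_{m,n}$ of existentially closed $K_{m,n}$-free incidence structures, for $m,n\geq 2$. We show that it has a prime model over a set $C$ if and only if $\acl(C)$ is a model, or $m=n=2$ and $\acl(C)$ is finite. Over every other set it has a minimal model. We also show that $T_{2,2}$ does not have the finite model property, and we find the least $k$ such that $T_{m,n}$ has infinitely many $k$-types.
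\end{abstract}

\section{Introduction}

When a class of combinatorial structures has a model companion, questions about the smallest models of the companion often turn into completion problems. A formula describes a finite partial structure, and one way to extend the formula to an isolated type is to complete that structure without making it infinite.

Conant and Kruckman \cite{CK} studied this situation for the generic theory $T_{m,n}$ of incidence structures in which no $m$ points lie on $n$ common lines. They proved that $T_{2,2}$ has a prime model if and only if every finite partial plane embeds in a finite projective plane \cite[Theorem 3.8]{CK}, which was a problem of Evans \cite{Evans}, Welsh \cite{Welsh}, and Erd\H{o}s \cite{Erdos}. Conant, Freitag, Mubayi, and Terry \cite{CFMT} recently solved this problem using semifield planes of characteristic $2$. For the other pairs $m,n\geq 2$, Peppet \cite{Peppet} showed that finite completions need not exist and that $T_{m,n}$ has no prime model.

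We strengthen both the completion theorem and the classification of prime models. In Section \ref{sec:finite}, we show that a partial plane with at most $v\geq 4$ elements embeds in a semifield plane of order $q^{2^t}$, for \emph{every} prime power $q$ and every $t\geq v^2$ (Theorem \ref{thm:embed}). In Section \ref{sec:prime}, we determine exactly the parameter sets over which $T_{m,n}$ has a prime model (Theorem \ref{thm:prime}). Along the way, we show that $T_{2,2}$ fails the finite model property (Proposition \ref{prop:fmp}), and we answer the two questions in \cite[Remark 3.4(3)]{CK} (Corollary \ref{cor:types}). These results relate to earlier work as follows.

First, the planes in \cite{CFMT} come from a construction of Kantor and Williams \cite{KW}, which is specific to characteristic $2$. Odd order analogues, in the sense of having superpolynomially many members, were found by K\"olsch, Santonastaso, and Zhou \cite{KSZ}. They use a tower of quadratic extensions to build semifields which are two-dimensional over a nucleus. We take this idea from them. We have not matched our formulas to theirs, so we verify everything we need, but we claim no novelty for the family in Section \ref{subsec:semi}. Our contribution is that such a family is universal for finite partial planes. As in \cite{CFMT}, we arrange for a matrix of traces along the tower to be triangular. The new step is to prescribe an arbitrary bilinear form on the cycle space of the incidence graph.

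Second, a linear space with $k$ points is embedded in \cite{CFMT} in a plane of order at most $2^{3^{k^2-1}}$. We obtain order at most $q^{k^52^{(k-1)(k-2)/2}}$ for any $q$. This is still doubly exponential, and we do not determine the least possible order. We do note that no polynomial bound is possible for semifield planes (Remark \ref{rem:order}).

Finally, the results on prime models quoted above are the case $C=\emptyset$ of Theorem \ref{thm:prime}. To handle arbitrary, possibly uncountable, sets $C$, we construct a minimal model over $C$ and a second model into which it does not embed. The minimal model is built by forcing a given set to generate a given element. Barbina and Casanovas \cite{BaCa} use a similar device for Steiner triple systems.

\section{Finite completions in every characteristic}\label{sec:finite}

We follow the notation of \cite{CK}, and assume $m,n\geq 2$ throughout. An incidence structure consists of points $P$, lines $L$, and a relation $I\seq P\times L$. Embeddings preserve both incidence and non-incidence. The theory $T^p_{m,n}$ says that there is no copy of $K_{m,n}$, that is, no $m$ points on $n$ common lines. The theory $T^c_{m,n}$ says that any $m$ points are on exactly $n-1$ common lines, and any $n$ lines have exactly $m-1$ common points. Models of $T^p_{2,2}$ are \emph{partial planes}.

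A subset of a model of $T^p_{m,n}$ is \emph{$I$-closed} if it contains every line through $m$ of its points and every point on $n$ of its lines. In particular, any substructure satisfying $T^c_{m,n}$ is $I$-closed. The diagram $\Delta(\overline x;\overline y)$ of a finite model of $T^p_{m,n}$ is \emph{safe} if each point in $\overline y$ is on fewer than $n$ lines in $\overline x$, and each line in $\overline y$ has fewer than $m$ points in $\overline x$. The theory $T_{m,n}$ consists of $T^c_{m,n}$ together with axioms saying that, for each safe $\Delta$, any realization of the $\overline x$-part of $\Delta$ extends to a realization of $\Delta$. Let $\M$ be a monster model of $T_{m,n}$.

\begin{fact}[{\cite[Section 2]{CK}}]\label{fact:CK}$~$
\begin{enumerate}[$(a)$]
\item Every model of $T^p_{m,n}$ embeds in a model of $T^c_{m,n}$.
\item Suppose $A\models T^p_{m,n}$ and $\overline a\in A$ realizes the $\overline x$-part of a safe diagram $\Delta$. If we adjoin new elements for $\overline y$, with only the incidences prescribed by $\Delta$, then we obtain a model of $T^p_{m,n}$.
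\item $T_{m,n}$ is complete and model complete, and $\acl(C)$ is the $I$-closure of $C$. Two tuples have the same type if and only if some isomorphism of their algebraic closures sends one to the other.
\item If $C=\acl(C)\subset\M$, then any small model of $T^p_{m,n}$ containing $C$ embeds in $\M$ over $C$.
\end{enumerate}
\end{fact}

\subsection{A family of semifields}\label{subsec:semi}

A finite \emph{presemifield} is a nontrivial finite abelian group $V$ with a biadditive product $*$ that has no zero divisors. It determines an affine plane with point set $V\times V$ and lines $x=c$ and $y=x*\mu+c$, for $\mu,c\in V$. The projective completion of this plane is a \emph{semifield plane} of order $|V|$ (see \cite{Knuth}). Its \emph{characteristic} is the prime dividing $|V|$.

Fix $r\geq 1$ and finite fields $K=K_0\supset K_1\supset\dots\supset K_r$, of any characteristic, with $[K_{j}:K_{j+1}]=2$. Let $\Tr_j\colon K\to K_j$ be the trace. It is $K_j$-linear, and the pairing $\Tr_j(xy)$ is non-degenerate. By transitivity of traces,
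\begin{equation}\label{eq:trace}
\Tr_j(x)=0\quad\Longrightarrow\quad \Tr_i(cx)=0\ \text{ for all $i\geq j$ and $c\in K_j$.}
\end{equation}
Let $V=K^2$, with the alternating form $[(h,w),(h',w')]=hw'-wh'$. Put $e=(0,1)$, so that $h(z):=[z,e]$ is the first coordinate of $z$. We call $j\in\{0,\dots,r\}$ \emph{admissible for $z$} if $j=r$ or $\Tr_j(h(z))=0$.

\begin{lemma}\label{lem:base}
There is an additive map $B_0\colon V\to V$ such that, for every nonzero $z\in V$, we have $\Tr_j[z,B_0z]\neq 0$ for some $j$ admissible for $z$.
\end{lemma}
\begin{proof}
For $0\leq j<r$, let $\sigma_j$ be the nontrivial automorphism of $K_j$ over $K_{j+1}$, and choose a nonzero $\kappa_j\in K_j$ with $\kappa_j+\sigma_j(\kappa_j)=0$. Choose $\delta\in K_{r-1}$ with $\delta+\sigma_{r-1}(\delta)=1$. Let $e_0=(-1,0)$ and, for $1\leq j<r$, let $e_j=\theta_je$ for some $\theta_j\in K_{j-1}\setminus K_j$. Given $z=(h,w)$, write $\lambda=\Tr_{r-1}(h)$ and $\lambda_j=\Tr_j[z,e_j]$. So $\lambda_0=w$, and $\lambda_j=\Tr_j(\theta_jh)$ for $j\geq 1$. Define
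\[
B_0z=\delta\,\sigma_{r-1}(\lambda)\,e+\sum_{j=0}^{r-1}\kappa_j\,\sigma_j(\lambda_j)\,e_j.
\]
The summand indexed by $j$ contributes $Q_j=\kappa_j\sigma_j(\lambda_j)[z,e_j]$ to $[z,B_0z]$. Since $\lambda_j\sigma_j(\lambda_j)\in K_{j+1}$, we have
\[
\Tr_j(Q_j)=\kappa_j\lambda_j\sigma_j(\lambda_j)\quad\text{and}\quad \Tr_{j+1}(Q_j)=0.
\]
It follows that $\Tr_r[z,B_0z]=\lambda\sigma_{r-1}(\lambda)$. If $\lambda\neq 0$, we take $j=r$.

Suppose $\lambda=0$, and let $j\leq r-1$ be least such that $\Tr_j(h)=0$. For $i>j$ we have $\theta_i\in K_j$, so $\lambda_i=0$ by \eqref{eq:trace}. For $i<j$ we have $\Tr_j(Q_i)=0$. Thus $\Tr_j[z,B_0z]=\kappa_j\lambda_j\sigma_j(\lambda_j)$, and it remains to show $\lambda_j\neq 0$. If $j=0$, then $h=0$ and $\lambda_0=w\neq 0$. If $j\geq 1$, then $\Tr_{j-1}(h)$ is nonzero and is orthogonal to $1$ under the trace pairing of $K_{j-1}$ over $K_j$. So it is not orthogonal to $\theta_j$, which says $\lambda_j\neq0$.
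\end{proof}

Fix such a map $B_0$. Given $\zeta_0,\dots,\zeta_r\in V$, define $B\colon V\to V$ and a product on $V$ by
\begin{equation}\label{eq:B}
Bz=B_0z+\sum_{i=0}^r\Big(\Tr_i(h(z))\,\zeta_i-\Tr_i([z,\zeta_i])\,e\Big),\qquad (a,b)*\mu=a\mu+B(b\mu).
\end{equation}

\begin{proposition}\label{prop:semi}
For any $\zeta_0,\dots,\zeta_r$, the structure $(V,+,*)$ is a presemifield.
\end{proposition}
\begin{proof}
We first show $[z,Bz]\neq 0$ for $z\neq 0$. Let $h=h(z)$ and $\xi_i=[z,\zeta_i]$, and take $j$ from Lemma \ref{lem:base}. The summand indexed by $i$ contributes $R_i=\Tr_i(h)\xi_i-\Tr_i(\xi_i)h$ to $[z,Bz]$. We have $\Tr_i(R_i)=0$, and so $\Tr_j(R_i)=0$ if $i\leq j$. If $i>j$, then $j\neq r$, so $\Tr_j(h)=0$. In this case $\Tr_i(h)=0$ and $\Tr_j(R_i)=-\Tr_i(\xi_i)\Tr_j(h)=0$. Altogether, $\Tr_j[z,Bz]=\Tr_j[z,B_0z]\neq 0$.

The product is biadditive. Suppose $(a,b)*\mu=0$ and $\mu\neq 0$. Then $z=b\mu$ and $Bz=-a\mu$ are both multiples of $\mu$, so $[z,Bz]=0$. Hence $b=0$, and then $a=0$.
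\end{proof}

The parameters $\zeta_i$ allow us to prescribe values of $B$, at a cost of one level of the tower for each value.

\begin{lemma}\label{lem:interp}
Suppose $s+g\leq r$, and $z_1,\dots,z_g,d_1,\dots,d_g\in V$ satisfy:
\begin{enumerate}[$(i)$]
\item $\Tr_{s+k-1}(h(z_k))\neq 0$ and $\Tr_{s+k}(h(z_k))=0$ for all $k$;
\item $\Tr_s[z_k,d_{k'}]=0$ for all $k,k'$.
\end{enumerate}
Then $\zeta_0,\dots,\zeta_r$ can be chosen so that $Bz_k=B_0z_k+d_k$ for all $k$.
\end{lemma}
\begin{proof}
Set $\zeta_i=0$ unless $s\leq i<s+g$. By $(i)$ and \eqref{eq:trace}, the $g\times g$ matrix with entries $\Tr_i(h(z_k))\in K_s$, for $s\leq i<s+g$, is triangular with nonzero diagonal. So the equations $\sum_i\Tr_i(h(z_k))\zeta_i=d_k$ have a solution with each $\zeta_i$ in the $K_s$-span of $d_1,\dots,d_g$. By $(ii)$, $\Tr_s[z_k,\zeta_i]=0$. Hence all terms $\Tr_i([z_k,\zeta_i])e$ in \eqref{eq:B} vanish.
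\end{proof}

\subsection{The embedding theorem}

Let $A=(P,L,I)$ be a finite partial plane with $P$ and $L$ nonempty, and let $\mathbb F$ be the prime field of $K$. A \emph{cycle} is a matrix $\gamma\in\mathbb F^{P\times L}$, supported on $I$, all of whose row and column sums are zero. The cycles form the orthogonal complement, in $\mathbb F^I$, of the space of functions $(p,\ell)\mapsto y_p-c_\ell$. This has two consequences. If the incidence graph is connected, then the space of cycles has dimension $|I|-|P|-|L|+1$. Also, a function $\varphi\colon I\to V$ has the form $y_p-c_\ell$, with $y_p,c_\ell\in V$, if and only if $\sum\gamma_{p\ell}\,\varphi(p,\ell)=0$ for every cycle $\gamma$.

\begin{proposition}\label{prop:weak}
Let $g$ be the dimension of the space of cycles of $A$. Suppose $2^s\geq |P||L|^2$ and $r\geq s+g$. Then, for suitable $\zeta_0,\dots,\zeta_r$, there is an injective incidence-preserving map from $A$ to the affine plane of $(V,+,*)$.
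\end{proposition}
\begin{proof}
We will find $a_p,b_p\in K$ and $\mu_\ell\in V$, with the $b_p$ distinct and the $\mu_\ell$ distinct. Fix a basis $\gamma^1,\dots,\gamma^g$ of the space of cycles, and write
\[
z_k=\sum_{p,\ell}\gamma^k_{p\ell}\,b_p\mu_\ell,\qquad u_k=\sum_{p,\ell}\gamma^k_{p\ell}\,a_p\mu_\ell.
\]
The goal is to have $u_k+Bz_k=0$ for all $k$. Indeed, since $B$ is additive, there are then $y_p,c_\ell\in V$ such that $(a_p,b_p)*\mu_\ell=y_p-c_\ell$ whenever $I(p,\ell)$ holds. So we may send $p$ to the point $((a_p,b_p),y_p)$ and $\ell$ to the line $y=x*\mu_\ell+c_\ell$.

\medskip
\emph{Step 1: Choosing $b_p$ and $\mu_\ell$.} Identify $P$ with $\{0,\dots,|P|-1\}$ and $L$ with $\{0,\dots,|L|-1\}$. Let $\alpha$ generate $K$ over $K_s$. Since $[K:K_s]=2^s\geq|P||L|^2$, the elements
\[
\langle p,\ell,\ell'\rangle:=\alpha^{p+|P|\ell+|P||L|\ell'}\qquad(p\in P,\ \ell,\ell'\in L)
\]
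are linearly independent over $K_s$. Set $\mu_\ell=(\langle 0,\ell,0\rangle,\langle 0,0,\ell\rangle)$ and $b_p=\beta\langle p,0,0\rangle$, where $\beta\in K$ is to be chosen. Then
\begin{equation}\label{eq:bracket}
b_p[\mu_\ell,\mu_{\ell'}]=\beta\big(\langle p,\ell,\ell'\rangle-\langle p,\ell',\ell\rangle\big),
\end{equation}
and $h(z_k)=\beta\sum\gamma^k_{p\ell}\langle p,\ell,0\rangle$. These $g$ sums are linearly independent over $K_s$, so $\beta$ can be chosen to give the traces $\Tr_s(h(z_k))$ any prescribed values in $K_s$. The trace from $K_s$ to $K_{s+k-1}$ is onto, and the trace from $K_{s+k-1}$ to $K_{s+k}$ has nonzero kernel. So we may choose $\beta$ such that Lemma \ref{lem:interp}$(i)$ holds. This forces $\beta\neq 0$, unless $g=0$, in which case we take $\beta=1$.

\medskip
\emph{Step 2: Choosing $a_p$.} We claim that the $K_s$-linear map
\[
K^P\to K_s^{g\times g},\qquad (a_p)_{p\in P}\mapsto\big(\Tr_s[z_k,u_{k'}]\big)_{k,k'}
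\]
is onto. Suppose $(\eta_{kk'})\in K_s^{g\times g}$ is orthogonal to the image, and set
\[
\omega(p,\ell;p',\ell')=\sum_{k,k'}\eta_{kk'}\,\gamma^k_{p\ell}\,\gamma^{k'}_{p'\ell'}\in K_s.
\]
Then $\sum\omega(p,\ell;p',\ell')\Tr_s(a_{p'}b_p[\mu_\ell,\mu_{\ell'}])=0$ for every choice of the $a_{p'}$. By non-degeneracy of the trace pairing, for each fixed $p'$,
\[
\sum_{p,\ell,\ell'}\omega(p,\ell;p',\ell')\,b_p[\mu_\ell,\mu_{\ell'}]=0.
\]
Comparing coefficients using \eqref{eq:bracket}, we obtain $\omega(p,\ell;p',\ell')=\omega(p,\ell';p',\ell)$. Cycles are supported on $I$, so if this value is nonzero then both $p$ and $p'$ lie on both $\ell$ and $\ell'$. Since $A$ is a partial plane, this implies $p=p'$ or $\ell=\ell'$.

Now fix $p$ and $\ell$, and view $\omega(p,\ell;\cdot,\cdot)$ as a $P\times L$ matrix. It is a linear combination of cycles, so its row and column sums are zero. It is also supported on the union of row $p$ and column $\ell$. Each row other than $p$ has at most one nonzero entry, and hence is zero. Then each column has at most one nonzero entry, and hence is zero. So $\omega=0$. The tensors $\gamma^k\otimes\gamma^{k'}$ are linearly independent over $K_s$, and thus $\eta=0$. This proves the claim.

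The vectors $z_k$ do not depend on the $a_p$. So, by the claim, we may choose the $a_p$ such that $\Tr_s[z_k,u_{k'}]=-\Tr_s[z_k,B_0z_{k'}]$ for all $k,k'$.

\medskip
\emph{Step 3: Choosing $\zeta_i$.} Let $d_k=-u_k-B_0z_k$. Step 2 gives Lemma \ref{lem:interp}$(ii)$. So we can choose $\zeta_0,\dots,\zeta_r$ such that $Bz_k=-u_k$ for all $k$, as desired.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $A$ be a partial plane with at most $v\geq 4$ elements. For every prime power $q$ and every integer $t\geq v^2$, $A$ embeds in a semifield plane of order $q^{2^t}$.
\end{theorem}
\begin{proof}
We may assume $|A|=v$. Add a new point to each line with no points, and then add a new line through each pair of points with no common line. The resulting partial plane $(P,L,I)$ is connected, with $|P|\leq v$ and $|L|\leq v^2$.

Any injective incidence-preserving map from $(P,L,I)$ to a partial plane is an embedding (as in \cite[Remark 2.3]{CFMT}). To see this, suppose $p$ is not on $\ell$, but the image of $p$ is on the image of $\ell$. Choose $p'$ on $\ell$, and let $\ell'$ be the line through $p$ and $p'$. Then the images of $p,p',\ell,\ell'$ form a copy of $K_{2,2}$.

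Writing $|\ell|$ for the number of points on $\ell$, we have
\[
g=\sum_{\ell\in L}(|\ell|-1)-|P|+1\leq\sum_{\ell\in L}\binom{|\ell|}{2}-|P|+1=\binom{|P|-1}{2}.
\]
Let $s=\lceil 5\log_2v\rceil$. Since $v\geq 4$, we have $s+g+1\leq v^2\leq t$. Apply Proposition \ref{prop:weak} with $r=t-1$ and $K_r=\mathbb F_q$, noting that $|V|=q^{2^{r+1}}$.
\end{proof}

\begin{remark}\label{rem:order}
Suppose $A$ is a linear space with $k\geq 2$ points, that is, any two points are on a line and every line has at least two points. Then $|P||L|^2\leq k^5/4$, so the proof works with $s=\lceil5\log_2k\rceil-2$ and $t=s+\binom{k-1}{2}+1$. The order of the plane is then at most $q^{k^52^{(k-1)(k-2)/2}}$.

On the other hand, there are $2^{\Omega(k^2)}$ linear spaces on a fixed set of $k$ points. Indeed, any set of triples from a fixed partial Steiner triple system can serve as the three-point lines. Counting structure constants, there are $2^{O(\log^3N)}$ presemifields of order at most $N$, up to isomorphism. Each of their planes has $N^{O(k)}$ tuples of $k$ points. So some linear space with $k$ points embeds only in semifield planes of order $2^{\Omega(k^{2/3})}$.
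\end{remark}

\begin{question}
Does every linear space with $k$ points embed in a projective plane of order $2^{k^{O(1)}}$?
\end{question}

\subsection{The generic projective plane}

The proof of \cite[Theorem 3.8(a)]{CK} shows that, if finite partial planes have finite completions, then the types of tuples with finite algebraic closure are isolated and dense for $T_{2,2}$. So $T_{2,2}$ has a prime model, as observed in \cite{CFMT}, and algebraic closure in this model is locally finite. Theorem \ref{thm:embed} gives more information.

\begin{corollary}\label{cor:chain}
For any sequence of primes $(p_i)_{i\in\omega}$, the prime model of $T_{2,2}$ is the union of a chain of finite semifield planes $\Pi_0\seq\Pi_1\seq\cdots$, where $\Pi_i$ has characteristic $p_i$.
\end{corollary}
\begin{proof}
Enumerate the prime model $M$ as $(x_i)_{i\in\omega}$. Given $\Pi_{i-1}$ (empty if $i=0$), embed the finite set $D=\acl(\Pi_{i-1}x_i)$ in a finite semifield plane $\Pi_i$ of characteristic $p_i$. Since $D\models T^c_{2,2}$, the diagram of $\Pi_i$ over $D$ is safe. So $\Pi_i$ embeds in $M$ over $D$.
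\end{proof}

The existence of finite completions is a special case of the finite model property for $T_{2,2}$, as noted in \cite{CK}. The full property fails.

\begin{proposition}\label{prop:fmp}
Some sentence implied by $T_{2,2}$ has no finite model.
\end{proposition}
\begin{proof}
Consider distinct lines $\ell_1,\ell_2,\ell_3$ and distinct points $a,b,y$, with no incidences among them. Call a triangle $x_1x_2x_3$ \emph{inscribed} if each $x_i$ is on $\ell_i$, the side $x_1x_2$ contains $a$, and the side $x_1x_3$ contains $b$. Adjoin two disjoint inscribed triangles, each with $y$ on its side $x_2x_3$, and add no other incidences. This creates no $K_{2,2}$, and each new element is incident with exactly one old element. So we have a safe diagram.

Suppose the corresponding axiom holds in a non-degenerate plane of finite order $q$, and fix $\ell_1,\ell_2,\ell_3,a,b$ as above. An inscribed triangle is determined by $x_1$, so at most $q+1$ lines occur as a side $x_2x_3$. There are at least $q^2-2q-4$ choices for $y$, and each lies on two of these lines. Hence $2(q^2-2q-4)\leq(q+1)^2$, and so $q\leq 7$. But $T_{2,2}$ also implies non-degeneracy and the existence of a line with nine points.
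\end{proof}

\section{Prime models over parameters}\label{sec:prime}

A model containing $C$ is \emph{prime over $C$} if it embeds elementarily over $C$ in every model containing $C$. It is \emph{minimal over $C$} if no proper elementary substructure contains $C$. In this section, ``by duality'' refers to exchanging points with lines and $m$ with $n$.

\subsection{Thick structures}

\begin{definition}
A model of $T^c_{m,n}$ is \emph{proper} if it is nonempty, every line has at least $m$ points, and every point is on at least $n$ lines. It is \emph{thick} if it has infinitely many points and lines, any $m-1$ points are on infinitely many common lines, and any $n-1$ lines have infinitely many common points.
\end{definition}

By the classification of degenerate planes \cite{Hall}, a proper model of $T^c_{2,2}$ is either a non-degenerate projective plane or a \emph{near-pencil}, in which one line contains all points but one and the other lines have two points each. Infinite non-degenerate planes are thick, and so are models of $T_{m,n}$.

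The next lemma implies Peppet's result that finite completions need not exist when $(m,n)\neq(2,2)$. We know \cite{Peppet} only through the account in \cite[Remark 4.5]{CFMT}, and we do not claim the lemma as new. We include a proof since we need it for infinite structures too.

\begin{lemma}\label{lem:thick}
Suppose $M\models T^c_{m,n}$.
\begin{enumerate}[$(a)$]
\item If $M$ has $n$ lines with at least $m$ points each, then $M$ is proper.
\item If $M$ is proper and $(m,n)\neq(2,2)$, then either $M$ is thick or $|P|=|L|=m+n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Suppose a point $p$ is on fewer than $n$ lines. Every other point belongs to an $m$-set of points containing $p$. So $p$ is on exactly $n-1$ lines, and these contain all points. One of the $n$ given lines is not among them, which yields a $K_{m,n}$. Thus every point is on at least $n$ lines. The dual argument now shows that every line has at least $m$ points.

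Part $(b)$. We use induction on $m+n$. By duality, assume $m\geq n$, so $m\geq 3$. Given a point $p$, let $M_p$ consist of the other points and the lines through $p$. Then $M_p\models T^c_{m-1,n}$, and $M_p$ is proper by part $(a)$. Any $n-1$ lines of $M$ have a common point, so if every $M_p$ is thick then $M$ is thick. Assume that some $M_p$ is not thick.

We claim that $M_p$ has $m+n-2$ points. This holds by induction unless $(m,n)=(3,2)$. In that case, $M_p$ is a near-pencil or a non-degenerate plane of finite order $q$. Choose three points not collinear in $M_p$. The line $\ell$ of $M$ through them misses $p$, and so it meets every line of $M_p$ in exactly two points of $M_p$. In a plane of order $q$, counting along the lines through a point on $\ell$ gives $|\ell|=q+2$, while a point off $\ell$ gives $|\ell|=2q+2$. So $M_p$ is a near-pencil. Each of its points is on a two-point line, and hence on $\ell$. So all lines of $M_p$ have two points, and $M_p$ has three points, as claimed. Thus $|P|=m+n-1$.

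Next, every line $\ell$ has at least $m+n-2$ points. If $n=2$, this is properness. If $n\geq3$, apply the induction hypothesis to the proper model of $T^c_{m,n-1}$ formed by the points on $\ell$ and the lines other than $\ell$. So each line misses at most one point. Since any $n$ lines have exactly $m-1$ common points, each line misses exactly one point, and distinct lines miss distinct points. The set of missed points meets every $m$-set of points in exactly $|L|-n+1>0$ elements, so it is all of $P$. Therefore $|L|=|P|$.
\end{proof}

A \emph{seed} is a set consisting of $n$ lines and at least $m+n$ points on each of them. Every thick structure contains a finite seed. Conversely, by Lemma \ref{lem:thick} and the remarks before it, a model of $T^c_{m,n}$ containing a seed is thick, unless it is finite and $m=n=2$.

\begin{lemma}\label{lem:size}
Suppose $G$ is thick.
\begin{enumerate}[$(a)$]
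\item Given finitely many lines of $G$, infinitely many points lie on none of them, and dually.
\item If $C$ is an $I$-closed proper subset of $G$, then $|G\setminus C|=|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Choose $n-1$ further lines. They have infinitely many common points, and each of the given lines contains only $m-1$ of these.

Part $(b)$. Suppose $p$ is not on $\ell$. An $(m-1)$-set of points on $\ell$ determines, together with $p$, an $(n-1)$-set of lines through $p$. The dual map is inverse to this one. So $p$ and $\ell$ have the same infinite number of neighbors. By part $(a)$, this number is the same for all elements of $G$. Any two points are on a common line, so the number is $|G|$. Finally, an element outside $C$ has only finitely many neighbors in $C$.
\end{proof}

\subsection{Generating a given element}

Let $A\models T^p_{m,n}$. An \emph{open set} in $A$ is an $m$-set of points on fewer than $n-1$ common lines, or an $n$-set of lines with fewer than $m-1$ common points. To \emph{fill} an open set is to adjoin one new element incident with exactly its members. This preserves $T^p_{m,n}$, and the new element lies in the $I$-closure of the set.

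\begin{lemma}\label{lem:generate}
Suppose $D\seq A\seq M\models T^c_{m,n}$, the $I$-closure $G$ of $D$ in $M$ is thick, and $G\setminus A$ is infinite. Then, for any $b\in A$, there is $A^*\models T^p_{m,n}$, extending $A$ by finitely many elements, such that $b$ is in the $I$-closure of $D$ in $A^*$.
\end{lemma}
\begin{proof}
Let $R=(mn)^2$. Using Lemma \ref{lem:size}$(a)$, successively choose a set $Y$ of $mn(R+1)$ points of $G$, with no $m+1$ on a common line. Dually, choose a set $Y'$ of $mn(R+1)$ lines of $G$, with no $n+1$ through a common point. Add finitely many elements of $G$ to $A$, obtaining $A'\seq M$, so that the $I$-closure $X$ of $D$ in $A'$ contains $Y\cup Y'$. We may assume $b\notin X$.

Since $G\setminus A$ is infinite, $X\neq G$, and hence $X\not\models T^c_{m,n}$. So $X$ contains an open set $\sigma$, which is also open in $A'$ as $X$ is $I$-closed. By duality, assume $\sigma$ is a set of lines. From now on we extend $A'$ abstractly, without reference to $M$.

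Fill $\sigma$ with a point $p$. At most $mn$ points of $Y$ are on a line through $p$. Among the others, choose disjoint $(m-1)$-sets $S_1,\dots,S_R$, and fill each $S_i\cup\{p\}$ with a line $u_i$. At most $mn$ lines of $Y'$ meet a given $u_i$. So we may choose disjoint $(n-1)$-sets $U_1,\dots,U_R\seq Y'$ such that no line of $U_i$ meets $u_i$. Fill each $U_i\cup\{u_i\}$ with a point.

We now have $R$ new points, no two on a common line, which we say have \emph{level $0$}. Partition them into $m$-sets and fill these with $mn^2$ lines of level $1$. Partition these lines into $n$-sets and fill them with $mn$ points of level $2$. If $b$ is a line, declare $m$ of the points of level $2$ to be incident with $b$. If $b$ is a point, partition the points of level $2$ into $m$-sets, fill these with $n$ lines of level $3$, and declare these lines to be incident with $b$. In the resulting structure $A^*$, the element $b$ is in the $I$-closure of $D$.

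A copy of $K_{m,n}$ in $A^*$ must use one of the declared incidences, say between $b$ and $x$. So it contains a $4$-cycle $b,x,x',x''$. Then $x'$ is one level below $x$, and $x''$ is two levels below $x$. But no element of level $0$ or $1$ is incident with $b$, since $b\in A\setminus X$. So $A^*\models T^p_{m,n}$.
\end{proof}

\subsection{Prime and minimal models}

\begin{proposition}\label{prop:two}
Let $C=\acl(C)\subset\M$, and assume $C$ is infinite if $m=n=2$. There are models $N_0,N_1\prec\M$ containing $C$ such that:
\begin{enumerate}[$(i)$]
\item if $G\seq N_1$ is thick and $C\subsetneq G$, then $G=N_1$;
\item $N_1=\acl(C\overline a)$ for some finite tuple $\overline a$;
\item there is no embedding of $N_1$ in $N_0$ which maps $C$ onto $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa=|C|+\aleph_0$. We build continuous chains $(A_\alpha)_{\alpha<\kappa}$ of models of $T^p_{m,n}$, with $A_0=C$ and each $A_{\alpha+1}\setminus A_\alpha$ finite. Thus $|A_\alpha\setminus C|<\kappa$ for all $\alpha$. We use three kinds of steps.
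\begin{enumerate}
\itemsep0em
\item Fill an open set.
\item Adjoin a new realization of a safe diagram, as in Fact \ref{fact:CK}$(b)$.
\item Given $b\in A_\alpha$ and a finite set $D_0\seq A_\alpha$ which contains a seed and is not contained in $C$, extend $A_\alpha$ so that $b$ is in the $I$-closure of $C\cup D_0$.
\end{enumerate}
To see that step 3 is possible, embed $A_\alpha$ in $M\models T^c_{m,n}$, and let $G$ be the $I$-closure of $C\cup D_0$ in $M$. Then $G$ contains a seed, and is infinite if $m=n=2$. So $G$ is thick. By Lemma \ref{lem:size}$(b)$, $|G\setminus C|\geq\kappa$, and so $G\setminus A_\alpha$ is infinite. Hence Lemma \ref{lem:generate} applies.

Take all new elements from a fixed set of size $\kappa$. There are then $\kappa$ possible tasks, each involving finitely many elements. List them so that each occurs cofinally often, and carry out each listed task if it applies to the current structure. Let $N_0$ be the union of the chain which uses steps 1 and 2, and $N_1$ the union of the chain which uses all three steps. Both are models of $T_{m,n}$. By Fact \ref{fact:CK}, we may view them as elementary substructures of $\M$ containing $C$.

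Step 3 gives $(i)$ and $(ii)$. Step 2, applied with $\overline x$ empty, shows that $N_1\setminus C$ contains a copy of every finite projective plane. So it contains finite subgraphs of arbitrarily large minimum degree. By $(ii)$, to prove $(iii)$ it suffices to fix a finite tuple $\overline a\in N_0$ and bound the minimum degree of the nonempty finite subgraphs of $\acl(C\overline a)\setminus C$.

In the construction of $N_0$, call each set $A_{\alpha+1}\setminus A_\alpha$ a \emph{block}, and call its neighbors in $A_\alpha$ its \emph{parents}. A block is finite and has finitely many parents. By K\"onig's lemma, there is a finite union of blocks $D$ such that $C\cup D$ contains $\overline a$ and all parents of the blocks in $D$. Let $E$ be the smallest set containing $C\cup D$ such that, whenever an open set in $E$ was filled by step 1, the filling element is in $E$. Then $E\setminus C$ is a union of blocks whose parents all lie in $E$.

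We claim $E$ is $I$-closed. Suppose a point $x\notin E$ is on $n$ lines of $E$. These lines cannot be in the block of $x$, or in a later block, since then $x$ would be in $E$. So they are parents of the block of $x$. By the definition of safety, $x$ was not added by step 2. So $x$ fills the set of these $n$ lines, and $x\in E$, which is a contradiction. The case of a line is dual. Thus $\acl(C\overline a)\seq E$.

Let $H\seq E\setminus C$ be finite and nonempty. If $H\not\seq D$, then the last element of $H\setminus D$ to be constructed was added by step 1, and so has at most $|D|+\max\{m,n\}$ neighbors in $H$. The same bound on the minimum degree is clear if $H\seq D$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $m,n\geq 2$ and $C\subset\M$. Then $T_{m,n}$ has a prime model over $C$ if and only if
\begin{enumerate}[$(a)$]
\item $\acl(C)\models T_{m,n}$, or
\item $m=n=2$ and $\acl(C)$ is finite.
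\end{enumerate}
In all other cases, there is a minimal model over $C$, of the form $\acl(C\overline a)$ with $\overline a$ finite.
\end{theorem}
\begin{proof}
In case $(a)$, $\acl(C)$ is prime over $C$ by model completeness. In case $(b)$, the type of $C$ is isolated. So the prime model of $T_{2,2}$ contains a copy of $C$. It is countable and atomic over this copy, and hence prime over it.

Suppose both conditions fail, and apply Proposition \ref{prop:two} to $\acl(C)$. Any elementary substructure of $N_1$ containing $C$ is thick and properly contains $\acl(C)$, and so equals $N_1$. Thus $N_1$ is minimal over $C$. A prime model over $C$ would be isomorphic to $N_1$ over $C$, and would also embed elementarily in $N_0$ over $C$. The resulting embedding of $N_1$ in $N_0$ maps $\acl(C)$ onto itself, contradicting Proposition \ref{prop:two}$(iii)$.
\end{proof}

It is shown in \cite[Remark 3.4]{CK} that $S_{m+n}(T_{m,n})$ is uncountable, and that $S_k(T_{2,2})$ is finite for $k\leq3$. The same remark asks whether sets with fewer than $m+n$ elements always have finite algebraic closure, and whether $m+n$ is always the least $k$ such that $S_k(T_{m,n})$ is infinite. Both answers are negative for every pair other than $(2,2)$.

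\begin{corollary}\label{cor:types}
Suppose $(m,n)\neq(2,2)$. If $k\leq\min\{m,n\}$, then every $k$-tuple has finite algebraic closure and $S_k(T_{m,n})$ is finite. If $k>\min\{m,n\}$, then some $k$-tuple has a model of $T_{m,n}$ as its algebraic closure, and $|S_k(T_{m,n})|=2^{\aleph_0}$.
\end{corollary}
\begin{proof}
By duality, assume $m\geq n$, so $m\geq 3$. A set with at most $n$ elements is either $I$-closed, or has $I$-closure $K_{m-1,n}$ or $K_{m,n-1}$. The first claim follows by Fact \ref{fact:CK}$(c)$.

For the second, we may assume $k=n+1$. Let $\varphi(\overline x)$ say that $\overline x$ consists of $n+1$ distinct lines with no common point. This is consistent: take $n+1$ lines and, for each $n$ of them, $m-1$ points on exactly those $n$. If $\overline a\models\varphi$, then $\acl(\overline a)$ has at least $(n+1)(m-1)\geq m+n$ points, with at least $n(m-1)\geq m$ on each line of $\overline a$. So $\acl(\overline a)$ is thick by Lemma \ref{lem:thick}.

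Apply Proposition \ref{prop:two} with $C=\emptyset$. Every realization of $\varphi$ in $N_1$ has algebraic closure $N_1$. An isolated type containing $\varphi$ would be realized in both $N_0$ and $N_1$, and this would embed $N_1$ in $N_0$. So $\varphi$ defines a nonempty clopen subset of $S_k(T_{m,n})$ with no isolated points, which therefore has size $2^{\aleph_0}$.
\end{proof}

\end{document}
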